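\documentclass[12pt]{amsproc}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{hypothesis}[theorem]{\sc Hypothesis}

\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[Coverings by cosets: a short proof]
{A short proof of the theorem on commutators covered by countably many cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a multilinear commutator, and let $\C$ be a class of groups closed under subgroups, quotients and finite products of normal subgroups. Detomi, Morigi and Shumyatsky proved that the verbal subgroup $w(G)$ of a profinite group $G$ is virtually-$\C$ exactly when countably many cosets of $\C$-subgroups cover the $w$-values in $G$.

We give a short proof of this theorem in which the only result quoted is Baire's category theorem. Closure under quotients is not needed.
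\end{abstract}

\maketitle

\section{Introduction}

When finitely many cosets of subgroups cover a group, one of the subgroups has finite index, by a theorem of B.~H.~Neumann \cite{neumann}. For profinite groups and closed subgroups the same holds with countably many cosets. The reason is Baire's category theorem \cite[p.~200]{Ke}: a non-empty compact Hausdorff space is not a union of countably many closed sets with empty interior.

The situation is less clear when the cosets are only required to cover the values of a group-word $w$. One then hopes that the verbal subgroup $w(G)$, generated by these values, inherits properties of the covering subgroups. Here and below, subgroups of profinite groups are understood to be closed, and generation in such groups is topological.

For multilinear commutators (defined in Section \ref{sec:prelim}), coverings by torsion subgroups and by subgroups of finite rank were treated in \cite{DMS1}, and the case of countably many $w$-values in \cite{DMS-concise}. A survey is given in \cite{survey}. Detomi, Morigi and Shumyatsky then obtained the following general result \cite[Theorem 1.1]{DMS}. A group is called virtually-$\C$ if some normal subgroup of finite index belongs to the class $\C$.

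\begin{theorem}\label{main}
Suppose that the class of groups $\C$ is closed under subgroups, and that a product of finitely many normal $\C$-subgroups of a group always belongs to $\C$. For a multilinear commutator $w$ and a profinite group $G$ the following are equivalent.
\begin{enumerate}
\item The $w$-values in $G$ lie in a union of countably many cosets of $\C$-subgroups.
\item The subgroup $w(G)$ is virtually-$\C$.
\end{enumerate}
\end{theorem}

In \cite{DMS} the class $\C$ is also assumed to be closed under quotients. The theorem applies, for example, to the classes of finite, nilpotent, pronilpotent, soluble and torsion groups.

The purpose of this note is to give a short proof. The original one first shows, by means of $FC$-elements, that $G^{(2n)}$ is virtually-$\C$, where $n$ is the number of variables of $w$. It continues with an induction over $n$-tuples of terms of the derived series, each step of which contains an induction over sets of variables. Five auxiliary results are quoted along the way.

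Our proof involves neither the derived series nor $FC$-elements. For an open normal subgroup $H$, let $W_k(H)$ be generated by the $w$-values having at least $k$ arguments in $H$. One commutator identity, read in two ways, allows us to pass from $W_{k+1}(H)\in\C$ to $W_k(U)\in\C$ for a smaller open normal subgroup $U$. This step takes place inside $U$, so that no normal closures or virtually-$\C$ subgroups occur. After $n$ steps we have $W_1(H)\in\C$ for some $H$, and an elementary argument shows that $W_1(H)$ has finite index in $w(G)$.

The ingredients have earlier sources. Lemma \ref{identity} is a form of \cite[Lemma 2.4]{DMS}, with the same proof. The two parts of Corollary \ref{twoways} correspond to \cite[Lemmas 2.5 and 2.7]{DMS}, and the way they are combined with Baire's theorem comes from \cite[Lemma 3.5]{DMS}. The closest later work is \cite[Section 3]{DKS}, where Detomi, Klopsch and Shumyatsky treat groups with fewer than $2^{\aleph_0}$ $w$-values. They too avoid the derived series, keeping the induction over sets of variables and concluding with Wilson's conciseness theorem \cite{wilson}. The subgroup $W_1(H)$, and an induction on the number of arguments confined to an open subgroup, appear in \cite{DMS-centralizers}. Lemma \ref{baer} is classical: it is the usual application of a theorem of Baer \cite{baer} to marginal subgroups (see \cite{TS}), and we prove it with the shortening argument of Rosenlicht \cite{rosenlicht}. What is new is the reduction of the whole theorem to these elementary facts. All of them are proved below.

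\section{Preliminary results}\label{sec:prelim}

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. Multilinear commutators are defined recursively: a single variable is one, and so is $[u,v]$ whenever $u$ and $v$ are multilinear commutators with no variable in common.

In this section $w=w(x_1,\dots,x_n)$ is a multilinear commutator and $G$ is any group. For a tuple $g=(g_1,\dots,g_n)$ we abbreviate $w(g_1,\dots,g_n)$ to $w(g)$. Let $H$ be a normal subgroup of $G$. It is immediate from the definition that $w(g)\in H$ as soon as one entry of $g$ lies in $H$. For $k\ge1$ put
\[
W_k(H)=\langle\, w(g)\mid \text{at least $k$ entries of $g$ lie in $H$}\,\rangle .
\]
This is a normal subgroup of $G$ contained in $w(G)$, and $W_{n+1}(H)=1$.

\begin{lemma}\label{identity}
Let $H$ be normal in $G$, let $g_1,\dots,g_n\in G$ and $b\in H$, and fix an index $j$. Then
\[
w(g_1,\dots,g_jb,\dots,g_n)=w(y_1,\dots,y_n)\,w(g_1,\dots,b,\dots,g_n),
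\]
where $b$ stands in position $j$ and each $y_i$ is an $H$-conjugate of $g_i$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $w=[u,v]$ and evaluate $u$ and $v$ at the tuple on the left-hand side. By induction, the one that involves $x_j$ takes a value $pq$, where $p$ is its value at $H$-conjugates of the $g_i$, and $q\in H$ is its value at the $g_i$ with $b$ in place of $g_j$. Let $r$ be the value of the other one. The left-hand side is then either
\[
[pq,r]=[p,r]^q\,[q,r]\qquad\text{or}\qquad [r,pq]=[r,p]^{q[q,r]}\,[r,q].
\]
In both cases the last factor is $w(g_1,\dots,b,\dots,g_n)$. Since $q$ and $q[q,r]$ lie in $H$, the first factor is a value of $w$ at $H$-conjugates of the $g_i$.
\end{proof}

We apply the lemma first with the right factor of $g_jb$ in $H$, and then with the left factor in $H$.

\begin{corollary}\label{twoways}
Let $H$ be normal in $G$ and let $J$ be a set of $k\ge1$ indices.
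\begin{enumerate}
\item Suppose that $w$ maps a product $X_1\times\dots\times X_n$ of cosets of $H$ into a left coset $tK$ of a subgroup $K$. If $X_j$ is replaced by $H$ for all $j\in J$, then $w$ maps the resulting product into $K$.
\item Let $g,z$ be tuples such that $g_i=z_i\in H$ for $i\in J$ and $g_iH=z_iH$ for $i\notin J$. Then $w(g)w(z)^{-1}\in W_{k+1}(H)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) As $K$ is itself a left coset of $K$, we can replace the $X_j$ one at a time, so let $J=\{j\}$. Apply Lemma \ref{identity} to arbitrary $g_i\in X_i$ and $b\in H$. We have $g_jb\in X_j$ and $y_i\in g_iH=X_i$ for all $i$. Hence $w(g_1,\dots,b,\dots,g_n)\in(tK)^{-1}tK=K$.

(2) Changing one entry at a time, we may assume that $g$ and $z$ differ only in one position $j\notin J$. Write $g_j=hz_j$ with $h\in H$. Lemma \ref{identity}, applied to this factorization with $G$ as the normal subgroup, gives $w(g)=w(y)w(z)$, where $y_j$ is conjugate to $h$ and $y_i$ is conjugate to $g_i$ for $i\ne j$. The $k+1$ entries of $y$ indexed by $J\cup\{j\}$ lie in $H$, so $w(y)\in W_{k+1}(H)$.
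\end{proof}

\begin{lemma}\label{baer}
Let $H$ be a normal subgroup of finite index in an abstract group $G$. If $w$ takes the value $1$ on every tuple with an entry in $H$, then $w(G)$ is finite.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$, then $H=1$ and $G$ is finite. Let $w=[u,v]$, and put $A=u(G)$ and $B=v(G)$. A $u$-value with an argument in $H$ commutes with all $v$-values, so it lies in the normal subgroup $C_G(B)$. The inductive hypothesis, applied to $u$ and $G/C_G(B)$, shows that $m=|A:C_A(B)|$ is finite. By symmetry $|B:C_B(A)|$ is finite. For $a\in A$ and $b\in B$ the commutator $[a,b]$ depends only on the cosets $C_A(B)a$ and $C_B(A)b$. Thus the set $S$ of all these commutators is finite. It is closed under conjugation and contains all $w$-values.

If $c=[a,b]\in S$, then $c\in A$, so $c^m$ commutes with $b$. Therefore
\[
c^{m+1}=c\,(c^b)^m=[a,b^2]\,(c^b)^{m-1}
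\]
is a product of only $m$ elements of $S$. Now in a product of more than $m|S|$ elements of $S$ some factor $c$ occurs at least $m+1$ times. Move these occurrences to the front, starting with the leftmost, by the rule $sc=cs^c$. The number of factors is unchanged and the product now begins with $c^{m+1}$, so it can be shortened. Hence the products of elements of $S$ form a finite set. Being closed under multiplication, this set is a subgroup, and it contains $w(G)$.
\end{proof}

\section{Proof of the main theorem}

From now on $\C$ is a class as in Theorem \ref{main}, and $G^n$ denotes the $n$-th Cartesian power of $G$. Since $Kt=tK^t$, it is enough to consider coverings by left cosets.

\begin{hypothesis}\label{hyp}
The group $G$ is profinite, and the values in $G$ of the multilinear commutator $w=w(x_1,\dots,x_n)$ are covered by cosets $t_1G_1,t_2G_2,\dots$ of $\C$-subgroups $G_i$.
\end{hypothesis}

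\begin{proposition}\label{step}
Under Hypothesis \ref{hyp}, let $1\le k\le n$ and let $H$ be an open normal subgroup of $G$ with $W_{k+1}(H)\in\C$. Then $W_k(U)\in\C$ for some open normal subgroup $U$ of $G$.
\end{proposition}

\begin{proof}
The preimages of the cosets $t_iG_i$ under $w\colon G^n\to G$ are closed and cover $G^n$. By Baire's theorem, each of the finitely many cosets of $H^n$ in $G^n$ contains a non-empty open set which $w$ maps into a single $t_iG_i$. So there are a transversal $T$ of $H^n$ in $G^n$ and an open normal subgroup $U\le H$ of $G$ such that, for each $a\in T$, the word $w$ maps $a_1U\times\dots\times a_nU$ into a left coset of a $\C$-subgroup $K_a$.

For $a\in T$ and a set $J$ of $k$ indices put
\[
L_{a,J}=\langle\, w(z)\mid z_i\in U \text{ for } i\in J,\ \ z_i\in a_iU \text{ for } i\notin J\,\rangle .
\]
The generators lie in $U$ and are permuted by conjugation by $U$. They also lie in $K_a$, by Corollary \ref{twoways}(1). Thus $L_{a,J}$ is a normal $\C$-subgroup of $U$, and so is the finite product
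\[
N=\bigl(W_{k+1}(H)\cap U\bigr)\prod_{a,J}L_{a,J}.
\]

It remains to check that $W_k(U)\le N$. Let $g\in G^n$ have entries in $U$ at a set $J$ of $k$ indices, and choose $a\in T$ with $g\in aH^n$. Put $z_i=g_i$ for $i\in J$ and $z_i=a_i$ for $i\notin J$. Then $w(z)\in L_{a,J}$. The element $w(g)w(z)^{-1}$ lies in $U$, and it lies in $W_{k+1}(H)$ by Corollary \ref{twoways}(2). Hence $w(g)\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (2) holds, then $w(G)$ is a union of finitely many cosets of a $\C$-subgroup, which gives (1).

Conversely, assume Hypothesis \ref{hyp}. Starting from $W_{n+1}(G)=1\in\C$, apply Proposition \ref{step} for $k=n,n-1,\dots,1$. This yields an open normal subgroup $H$ such that $W=W_1(H)$ belongs to $\C$. In $G/W$ the word $w$ takes the value $1$ on every tuple with an entry in $H/W$. By Lemma \ref{baer}, the abstract subgroup generated by the $w$-values in $G/W$ is finite. It is therefore closed, and equals $w(G)/W$. So $W$ is a normal $\C$-subgroup of finite index in $w(G)$.
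\end{proof}

\begin{thebibliography}{99}

\bibitem{survey} C. Acciarri and P. Shumyatsky, \emph{Coverings of commutators in profinite groups}, arXiv:1511.07843.

\bibitem{baer} R. Baer, \emph{Endlichkeitskriterien f\"ur Kommutatorgruppen}, Math. Ann. \textbf{124} (1952), 161--177.

\bibitem{DKS} E. Detomi, B. Klopsch and P. Shumyatsky, \emph{Strong conciseness in profinite groups}, arXiv:1907.01344.

\bibitem{DMS1} E. Detomi, M. Morigi and P. Shumyatsky, \emph{On countable coverings of word values in profinite groups}, arXiv:1309.0636.

\bibitem{DMS-concise} E. Detomi, M. Morigi and P. Shumyatsky, \emph{On conciseness of words in profinite groups}, arXiv:1507.03362.

\bibitem{DMS} E. Detomi, M. Morigi and P. Shumyatsky, \emph{On profinite groups with commutators covered by countably many cosets}, arXiv:1711.04859.

\bibitem{DMS-centralizers} E. Detomi, M. Morigi and P. Shumyatsky, \emph{Profinite groups with restricted centralizers of commutators}, arXiv:1901.04774.

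\bibitem{Ke} J. L. Kelley, \emph{General Topology}, Van Nostrand, New York, 1955.

\bibitem{neumann} B. H. Neumann, \emph{Groups covered by finitely many cosets}, Publ. Math. Debrecen \textbf{3} (1954), 227--242.

\bibitem{rosenlicht} M. Rosenlicht, \emph{On a result of Baer}, Proc. Amer. Math. Soc. \textbf{13} (1962), 99--101.

\bibitem{TS} R. F. Turner-Smith, \emph{Marginal subgroup properties for outer commutator words}, Proc. London Math. Soc. (3) \textbf{14} (1964), 321--341.

\bibitem{wilson} J. C. R. Wilson, \emph{On outer-commutator words}, Canad. J. Math. \textbf{26} (1974), 608--620.

\end{thebibliography}

\end{document}
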